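\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\NSP}{{\rm NSP}}
\newcommand{\CP}{{\rm CP}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title[Narrow systems and covering]{The narrow system property with a global failure of the covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming an inaccessible limit of supercompact cardinals, we build a model of $\ZFC+\GCH$ in which every narrow system, over any directed set, has a cofinal branch, while Viale's covering property $\CP(\lambda,\omega)$ fails at every regular cardinal $\lambda\geq\omega_2$.
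\end{abstract}
\maketitle

\section{Introduction}
Let $\Lambda$ be a directed partial order with no maximal element. It is $\kappa$-directed if each of its subsets of size less than $\kappa$ has an upper bound. A \emph{$\Lambda$-system} is a set $S$, partitioned into nonempty levels $S_u$ for $u\in\Lambda$, together with a transitive relation $<_S$. Writing $\ell(x)$ for the level of $x$, we require that:
\begin{itemize}
\item if $x<_S y$, then $\ell(x)<\ell(y)$;
\item if $x,y<_S z$ and $\ell(x)\leq\ell(y)$, then $x\leq_S y$;
\item if $u<v$, then $x<_S y$ for some $x\in S_u$ and $y\in S_v$.
\end{itemize}
The \emph{width} of $S$ is $\sup_u|S_u|$. A \emph{branch} is a subset of $S$ any two elements of which have a common $\leq_S$-upper bound in $S$. It is \emph{cofinal} if the levels that it meets are cofinal in $\Lambda$. Systems with several relations reduce to systems with one; see \cite[Section 3]{LH3}.

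\begin{definition}
A $\Lambda$-system of width $\theta$ is narrow if $\Lambda$ is $\theta^{++}$-directed. The narrow system property $\NSP(\Lambda)$ says that every narrow $\Lambda$-system has a cofinal branch.
\end{definition}

Let $\theta<\lambda$ be regular cardinals. A \emph{$\theta$-covering matrix for $\lambda$} is a family $\DD=\langle D(i,\beta)\mid i<\theta,\ \beta<\lambda\rangle$ such that each sequence $\langle D(i,\beta)\mid i<\theta\rangle$ is $\subseteq$-increasing with union $\beta$, and for all $\beta<\gamma$ and $i$ there is $j$ with $D(i,\beta)\subseteq D(j,\gamma)$. It is \emph{downward coherent} if for all $\beta<\gamma$ and $i$ there is also $j$ with $D(i,\gamma)\cap\beta\subseteq D(j,\beta)$. It is \emph{locally downward coherent} if it has the following weaker property: for each $X\subseteq\lambda$ of size at most $\theta$ there is $\gamma_X<\lambda$ such that
\begin{equation}\label{eq: local}
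\forall\beta<\lambda\ \forall i<\theta\ \exists j<\theta\quad X\cap D(i,\beta)\subseteq D(j,\gamma_X).
\end{equation}

\begin{definition}
$\CP(\DD)$ says that there is an unbounded $A\subseteq\lambda$ such that every subset of $A$ of size $\theta$ is contained in an entry of $\DD$. The covering property $\CP(\lambda,\theta)$ says that $\CP(\DD)$ holds for every locally downward coherent $\theta$-covering matrix $\DD$ for $\lambda$.
\end{definition}

Our subject is the relation between these two compactness principles. Magidor and Shelah \cite{MS} introduced narrow systems in order to prove the tree property at successors of singular cardinals, and they are a main tool in the later work of Sinapova \cite{Si} and Neeman \cite{Ne}. Viale \cite{Vi1,Vi2} introduced the covering property in his proof that the Proper Forcing Axiom implies the Singular Cardinals Hypothesis.

The two principles have important consequences in common. Recall that $c\colon[\lambda]^2\to\theta$ is \emph{subadditive} if for all $\alpha<\beta<\gamma<\lambda$,
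\begin{equation}\label{eq: subadditive}
\begin{aligned}
c(\alpha,\gamma)&\leq\max\{c(\alpha,\beta),c(\beta,\gamma)\},\\
c(\alpha,\beta)&\leq\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.
\end{aligned}
\end{equation}
If $\theta^+<\lambda$, then each of $\NSP(\lambda)$ and $\CP(\lambda,\theta)$ implies that every such coloring is bounded on the pairs from some unbounded set; see \cite{LH1}, \cite[Lemma 3.5]{LR} and \cite[Lemma 5.12]{LH2}.

The closest earlier work is that of Lambie-Hanson \cite{LH3}, who extended narrow systems from cardinals to directed sets. From a proper class of supercompact cardinals, he obtained a model in which $\NSP(\Lambda)$ holds for every $\Lambda$. He also showed that this principle implies the Singular Cardinals Hypothesis. His proof derives $\CP(\DD)$ for a special class of matrices, the uniform and transitive $\mathrm{cf}(\mu)$-covering matrices for the successor of a singular cardinal $\mu$. This leaves the question of whether the narrow system property implies the covering property itself. As far as we know, it was not even known whether $\CP(\lambda,\omega)$ can fail when all subadditive colorings are bounded in the above sense. We show that the implication can fail at all cardinals at once.

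\begin{theorem}\label{thm: main}
Suppose that there is an inaccessible limit of supercompact cardinals. Then there is a model of $\ZFC+\GCH$ in which:
\begin{enumerate}
\item $\NSP(\Lambda)$ holds for every directed partial order $\Lambda$;
\item for every regular $\lambda\geq\omega_2$, there is a downward coherent $\omega$-covering matrix $\DD$ for $\lambda$ such that $\CP(\DD)$ fails.
\end{enumerate}
\end{theorem}

In this model every subadditive coloring $[\lambda]^2\to\theta$, with $\theta^+<\lambda$, is bounded on an unbounded set. Nevertheless, every regular $\lambda\geq\omega_2$ carries a coloring into $\omega$ which is bounded on no unbounded set and satisfies \eqref{eq: subadditive} with sums in place of maxima.

We also show that the separation at $\omega_2$ alone is equiconsistent with a weakly compact cardinal (Theorem \ref{thm: wc}), and that $\omega$ cannot be replaced in clause (2) by any uncountable regular $\theta$ with $\theta^+<\lambda$ (Proposition \ref{prop: uncountable}).

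Section 2 introduces our forcing, which is Easton's product of Cohen forcings taken modulo bounded functions, and proves a branch preservation lemma for it. Theorem \ref{thm: main} and the two complementary results are proved in Section 3.

\section{The forcing and a preservation lemma}
A poset is $\kappa$-closed if its decreasing sequences of length less than $\kappa$ have lower bounds. For projections, Easton's lemma and the lifting of elementary embeddings we refer to \cite{Cu}.

Throughout this section, $\delta$ is either $\omega_3$ or the least inaccessible cardinal, and $\GCH$ holds below $\delta$. Let $I$ be the set of regular cardinals in $[\omega_2,\delta)$. All of them are successor cardinals. A \emph{box} is a set of the form $\bigcup_{\lambda\in I}\{\lambda\}\times\gamma_\lambda$, where $\gamma_\lambda<\lambda$ and $\{\lambda\mid\gamma_\lambda>0\}$ is bounded in $\delta$.

For functions $s,t$ with values in $\omega$, let $\|s-t\|$ be the supremum, possibly infinite, of $|s(z)-t(z)|$ over their common domain. If $\dom s\subseteq\dom t$, let
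\[
t[s]=s\cup\big(t\restriction(\dom t\setminus\dom s)\big).
\]

\begin{definition}
Let $\CC$ be the set of all functions from a box into $\omega$, ordered by reverse inclusion. Let $\CC^*$ be the same set with the preorder
\[
t\leq^* s\iff \dom t\supseteq\dom s\text{ and }\|t-s\|<\infty.
\]
Let $\CC^{(2)}$ be the set of all $(s,s')\in\CC\times\CC$ such that $\dom s=\dom s'$ and $\|s-s'\|\leq1$, with the product order.
\end{definition}

Subscripts, as in $\CC_{<\kappa}$ and $\CC^*_{\geq\kappa}$, restrict the coordinate $\lambda$. For $\kappa\in I$ we have $\CC\cong\CC_{<\kappa}\times\CC_{\geq\kappa}$ and $\CC^*\cong\CC^*_{<\kappa}\times\CC^*_{\geq\kappa}$, and both $\CC_{\geq\kappa}$ and $\CC^{(2)}_{\geq\kappa}$ are $\kappa$-directed closed. Also $|\CC_{\leq\nu}|\leq\nu$ for regular $\nu<\delta$. The poset $\CC$ is the usual Easton product, so it preserves cofinalities and the $\GCH$ below $\delta$.

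\begin{lemma}
The identity is a projection from $\CC$ to $\CC^*$, and $(s,s')\mapsto s$ is a projection from $\CC^{(2)}$ to $\CC^*$. The same holds for their restrictions to any set of coordinates.
\end{lemma}
\begin{proof}
Both maps preserve the order. Suppose that $t\leq^*s$. Then $t[s]$ extends $s$ in $\CC$, and $t[s]\leq^*t$. If $(s,s')\in\CC^{(2)}$, then $(t[s],t[s'])$ extends it in $\CC^{(2)}$.
\end{proof}

Fix a $\CC$-generic filter $G$ and let $g=\bigcup G$. The induced $\CC^*$-generic filter is
\[
G^*=\{s\in\CC\mid\|s-g\|<\infty\}.
\]
Let $W=V[G^*]$. Then $G$ is generic over $W$ for the quotient forcing, which is $G^*$ ordered by reverse inclusion. The idea of factoring Cohen forcing into a step that adds a noncompact object and a step that removes it goes back to Kunen \cite{Ku}. Here the objects are sequences which cohere modulo bounded functions, like Todorcevic's function $\rho_2$ on a square sequence \cite{To2}. Viale used $\rho_2$ to obtain a covering matrix in \cite{Vi2}.

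\begin{lemma}\label{lem: CP fails}
Let $\lambda\in I$. In $W$ there is a downward coherent $\omega$-covering matrix $\DD$ for $\lambda$ such that $\CP(\DD)$ fails.
\end{lemma}
\begin{proof}
Write $g_\lambda(\alpha)=g(\lambda,\alpha)$. Working in $W$, choose for each $\beta<\lambda$ a function $e_\beta\colon\beta+1\to\omega$ such that $e_\beta(\beta)=0$ and the condition $(\lambda,\alpha)\mapsto e_\beta(\alpha)$ belongs to $G^*$. Then $\|e_\beta-g_\lambda\|$ is finite, and hence so is $\|e_\beta-e_\gamma\|$, for all $\beta,\gamma<\lambda$. Set
\[
D(n,\beta)=\{\alpha<\beta\mid e_\beta(\alpha)\leq n\}.
\]
If $\beta<\gamma$ and $k=\|e_\beta-e_\gamma\|$, then $D(n,\beta)\subseteq D(n+k,\gamma)$ and $D(n,\gamma)\cap\beta\subseteq D(n+k,\beta)$. So these sets form a downward coherent covering matrix $\DD$.

Suppose that $A\in W$ witnesses $\CP(\DD)$. The function $g_\lambda$ is bounded on each entry of $\DD$, and $\CC$ adds no countable sets of ordinals. So in $V[G]$ the function $g_\lambda$ is bounded on every countable subset of $A$, and therefore on $A$.

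On the other hand, let $s\in G^*$ and $n<\omega$. Pick $\alpha\in A$ with $(\lambda,\alpha)\notin\dom s$, and pick $t\in G^*$ whose domain includes $\dom s\cup\{(\lambda,\alpha)\}$. Changing the value of $t[s]$ at $(\lambda,\alpha)$ to $n$ gives an extension of $s$ in $G^*$. As $G$ is generic over $W$, it follows that $g_\lambda$ is unbounded on $A$, a contradiction.
\end{proof}

The coloring mentioned after Theorem \ref{thm: main} is $d(\alpha,\beta)=\|e_\alpha-e_\beta\|$. The triangle inequality gives \eqref{eq: subadditive} with sums in place of maxima. Since $d(\alpha,\beta)\geq e_\beta(\alpha)$, an unbounded set on which $d$ is bounded would witness $\CP(\DD)$.

For the rest of this section, fix an infinite cardinal $\theta$ such that $\kappa=\theta^{++}$ is less than $\delta$. Let $\BB=\CC^*_{<\kappa}$, so that $|\BB|\leq\theta^+$.

\begin{lemma}\label{lem: distributive}
Let $\QQ\in V$ be a poset.
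\begin{enumerate}
\item If $\QQ$ is $\kappa$-closed in $V$, then it adds no $\theta^+$-sequences of ordinals over $V^\BB$.
\item If $\QQ$ is $\theta^+$-closed in $V$, then it adds no $\theta$-sequences of ordinals over $V^\BB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (1) is Easton's lemma. For (2), let $\nu\leq\theta$ be regular and write $\BB\cong\CC^*_{\leq\nu}\times\CC^*_{(\nu,\kappa)}$. The first factor has size at most $\nu$, and the second is a projection of the $\nu^+$-closed poset $\CC_{(\nu,\kappa)}$. By Easton's lemma, every $\nu$-sequence of ordinals in $V^{\BB\times\QQ}$ lies in the extension by the first factor. This proves (2) when $\theta$ is regular. When $\theta$ is singular, it shows that $\QQ$ adds no sequences of length less than $\theta$ over $V^\BB$, and hence none of length $\theta$.
\end{proof}

In $W$, let $\TT$ be $G^*_{\geq\kappa}$ ordered by reverse inclusion, and let $\TT^{(2)}=\CC^{(2)}\cap(\TT\times\TT)$. These are the quotients of $\CC_{\geq\kappa}$ and of $\CC^{(2)}_{\geq\kappa}$ by $G^*_{\geq\kappa}$. We will find branches after forcing with $\TT$, and we need to bring one of them back to $W$. The following notion is a variant of one in \cite{LH1}.

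\begin{definition}
A full set of branches for a system $S$ of width at most $\theta$ is a sequence $\langle b_i\mid i<\theta\rangle$ of $<_S$-downward closed branches such that every level of $S$ meets some $b_i$.
\end{definition}

The preservation lemmas for systems in \cite{Si,Ne,LH1,LH3} use closure of the forcing or distributivity of its powers. Neither is available for $\TT$. Two mutually generic functions for $\TT$ are at finite distance on each proper initial segment of $\{\kappa\}\times\kappa$, but not on the whole of it, so $\TT\times\TT$ makes the cofinality of $\kappa$ countable. We use $\TT^{(2)}$ instead. It is large enough because any two conditions of $\TT$ with the same domain are joined by finitely many steps of length $1$. The counting argument at the end of the proof adapts those of Sinapova \cite{Si} and Lambie-Hanson \cite{LH1}.

\begin{lemma}\label{lem: preservation}
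In $W$, let $\Lambda$ be $\kappa$-directed and let $S$ be a $\Lambda$-system of width at most $\theta$. Let $\RR\in V$ be separative and $\theta^+$-closed in $V$. If $\TT\times\RR$ forces over $W$ that $S$ has a full set of branches, then $S$ has a cofinal branch in $W$.
\end{lemma}
\begin{proof}
Work in $W$, and suppose that $S$ has no cofinal branch. We may assume that the elements of $\Lambda$ are ordinals. Fix names $\langle\dot b_i\mid i<\theta\rangle$ for a full set of branches.

Say that $p,q\in\TT\times\RR$ are \emph{$i$-separated at $u\in\Lambda$} if for every $y\in S$ with $\ell(y)\geq u$, at least one of $p,q$ forces $y\notin\dot b_i$. This persists when we strengthen $p$ and $q$ or increase $u$.

If one of $p,q$ forces $x\in\dot b_i$ and the other forces $x\notin\dot b_i$, then they are $i$-separated at $\ell(x)$. Indeed, let $\ell(y)\geq\ell(x)$. If $x\leq_S y$, then the condition forcing $x\notin\dot b_i$ forces $y\notin\dot b_i$, by downward closure. Otherwise $x$ and $y$ have no common upper bound, so the condition forcing $x\in\dot b_i$ forces $y\notin\dot b_i$.

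\begin{claim}\label{claim: one branch}
For $i<\theta$, let $E_i$ be the set of all $((s,s'),r,r')\in\TT^{(2)}\times\RR\times\RR$ such that $(s,r)$ and $(s',r')$ are $i$-separated at some $u$. Then $E_i$ is open and dense.
\end{claim}
\begin{proof}
It is clearly open. Suppose that $((s,s'),r,r')$ has no extension in $E_i$. We first show that $(s,r)$ decides the statement $x\in\dot b_i$ for every $x\in S$.

If not, take extensions $(t,r^+)$ and $(\bar t,r^-)$ of $(s,r)$ which force $x\in\dot b_i$ and $x\notin\dot b_i$ respectively. Extending further, we may assume that $\dom t=\dom\bar t$. Both are in $G^*$, so there is an integer $m\geq1$ with $\|t-\bar t\|\leq m$. For $k\leq m$, define $t_k$ by moving each value $t(z)$ towards $\bar t(z)$ by $\min\{k,|t(z)-\bar t(z)|\}$. Each $t_k$ is in $\TT$ and extends $s$, and we have $t_0=t$, $t_m=\bar t$ and $\|t_k-t_{k+1}\|\leq1$. Consider the following list of conditions in $\TT\times\RR$:
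\[
(t_0,r^+),\ (t_0[s'],r'),\ (t_1,r),\ (t_1[s'],r'),\ \dots,\ (t_{m-1}[s'],r'),\ (t_m,r^-).
\]
Its entries alternately extend $(s,r)$ and $(s',r')$. Their first coordinates have a common domain, and those of consecutive entries are at distance at most $1$.

Go through the list once. Replace the current entry by an extension $(a,r^*)$ which decides $x\in\dot b_i$, and replace the first coordinate $c$ of every other entry by $a[c]$. This strengthens every entry within $\TT\times\RR$ and changes none of the distances. At the end all entries decide $x\in\dot b_i$, the first positively and the last negatively. So two consecutive entries disagree. They yield an extension of $((s,s'),r,r')$ in $E_i$, contrary to our assumption.

Therefore $(s,r)$ forces $\dot b_i$ to equal some branch $b\in W$. Since $b$ is not cofinal, there is $u$ such that $b$ meets no level $v\geq u$. But then $((s,s'),r,r')$ is itself in $E_i$, a contradiction.
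\end{proof}

Let $\Sigma$ be the set of all $(p,q,u)$ such that $p$ and $q$ are $i$-separated at $u$ for every $i<\theta$.

\begin{claim}\label{claim: all branches}
For every $(s,r)\in\TT\times\RR$ there is $(p,q,u)\in\Sigma$ with $p,q\leq(s,r)$.
\end{claim}
\begin{proof}
An extension of $W$ by $\TT^{(2)}\times\RR\times\RR$ is an extension of $V[G^*_{<\kappa}]$ by $\CC^{(2)}_{\geq\kappa}\times\RR\times\RR$. By Lemma \ref{lem: distributive}(2), it has no new $\theta$-sequences of ordinals. Moreover $\TT^{(2)}$ is separative, since a condition can be extended to take any prescribed value at a given point outside its domain. It follows that $\bigcap_{i<\theta}E_i$ is dense. Take a member of this intersection below $((s,s),r,r)$, and let $u$ be an upper bound for the $\theta$ many levels which witness its membership.
\end{proof}

Let $V_1=V[G_{\geq\kappa}]$. The filter $G^*_{<\kappa}$ is $\BB$-generic over $V_1$, the filter $G_{\geq\kappa}$ is $\TT$-generic over $W$, and $V_1[G^*_{<\kappa}]=W[G_{\geq\kappa}]$. By Claim \ref{claim: all branches} and genericity:
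\begin{itemize}
\item[$(\dagger)$] for every $\bar p\in G_{\geq\kappa}\times\RR$ there is $(p,q,u)\in\Sigma$ such that $p,q\leq\bar p$ and $p\in G_{\geq\kappa}\times\RR$.
\end{itemize}
The elements of $\Sigma$ belong to $V$. Fix a $\BB$-name $\dot\Sigma\in V_1$ for $\Sigma$, and a condition $f\in G^*_{<\kappa}$ which forces $(\dagger)$ and $\dot\Sigma\subseteq V$ over $V_1$.

In $V_1$, list the conditions of $\BB$ below $f$ as $\langle f_\eta\mid\eta<\theta^+\rangle$, each appearing unboundedly often. By recursion on $\eta<\theta^+$, choose $f'_\eta\leq^*f_\eta$ and $(p_\eta,q_\eta,u_\eta)\in V$ so that:
\begin{itemize}
\item $f'_\eta$ forces $(p_\eta,q_\eta,u_\eta)\in\dot\Sigma$;
\item $p_\eta\in G_{\geq\kappa}\times\RR$;
\item $p_\eta,q_\eta\leq p_\xi$ for all $\xi<\eta$.
\end{itemize}
To carry out step $\eta$, note that $\langle p_\xi\mid\xi<\eta\rangle\in V$, because $\CC_{\geq\kappa}$ is $\kappa$-closed. The union of its first coordinates is a condition contained in $g$, and so belongs to $G_{\geq\kappa}$. Its second coordinates have a lower bound in $\RR$. Hence we can apply $(\dagger)$, and extend $f_\eta$ to decide a witness.

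The whole sequence we have chosen also belongs to $V$. So
\[
Z=\{\eta<\theta^+\mid f'_\eta\in G^*_{<\kappa}\}
\]
belongs to $W$. It is unbounded in $\theta^+$, since $\{f'_\eta\mid\eta>\xi\}$ is dense below $f$ for each $\xi<\theta^+$. For $\eta\in Z$ we have $(p_\eta,q_\eta,u_\eta)\in\Sigma$.

Return to $W$, and choose $v\in\Lambda$ above $u_\eta$ for all $\eta\in Z$. By fullness, for each $\eta\in Z$ there are $q'_\eta\leq q_\eta$ in $\TT\times\RR$, $i_\eta<\theta$ and $y_\eta\in S_v$ such that $q'_\eta$ forces $y_\eta\in\dot b_{i_\eta}$. As $|Z|=\theta^+$, there are $\xi<\eta$ in $Z$ with $i_\xi=i_\eta=i$ and $y_\xi=y_\eta=y$. Since $q'_\xi\leq q_\xi$ and $q'_\eta\leq p_\xi$, neither $q_\xi$ nor $p_\xi$ forces $y\notin\dot b_i$. This contradicts $(p_\xi,q_\xi,u_\xi)\in\Sigma$.
\end{proof}

\section{Getting the narrow system property without covering}
We begin the proof of Theorem \ref{thm: main} by preparing the ground model with Levy collapses, as in \cite{LH1,LH3}.

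Let $\delta$ be the least inaccessible limit of supercompact cardinals. Put $\kappa_0=\omega_1$, let $\kappa_{i+1}$ be the least supercompact cardinal above $\kappa_i$, and for limit $i<\delta$ let $\kappa_i$ be the successor of the singular cardinal $\sup_{h<i}\kappa_h$. Let $V_0$ be the extension by the iteration of the collapses $\Col(\kappa_i,{<}\kappa_{i+1})$ for $i<\delta$, with inverse limits below $\delta$ and a direct limit at $\delta$.

The first $i$ stages of this iteration have size less than $\kappa_{i+1}$, and the remainder is forced to be $\kappa_i$-directed closed. By the usual factoring argument, in $V_0$ the $\kappa_i$ are exactly the uncountable regular cardinals below $\delta$, the $\GCH$ holds below $\delta$, and $\delta$ is the least inaccessible cardinal. So Section 2 applies over $V_0$. The next lemma is standard.

\begin{lemma}\label{lem: embedding}
In $V_0$, let $\theta<\delta$ be an infinite cardinal, let $\kappa=\theta^{++}$, and let $\chi$ be an ordinal. There is $\rho$ with the following property. If $G_1\times F$ is generic over $V_0$ for $\CC_{\geq\kappa}\times\Col(\theta^+,\rho)$, then in $V_0[G_1][F]$ there is an elementary embedding $j\colon V_0[G_1]\to N$ with $N$ transitive, critical point $\kappa$, $j(\kappa)>\chi$ and $j[\chi]\in N$.
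\end{lemma}
\begin{proof}
Let $\theta^+=\kappa_i$, and let $V'$ be the extension by the first $i$ stages of the iteration. By the Levy--Solovay theorem, $\kappa=\kappa_{i+1}$ is supercompact in $V'$. We can write $V_0[G_1]=V'[H][K]$, where $H$ is generic for $\Col(\theta^+,{<}\kappa)$ and $K$ is generic for a $\kappa$-directed closed poset $\KK$. Increase $\chi$ so that a name $\dot\KK$ has hereditary size at most $\chi$, and let $j\colon V'\to M$ be a $\chi$-supercompactness embedding with critical point $\kappa$.

By Magidor's absorption lemma \cite[Lemma 3]{Ma}, in $M$ the inclusion of $\Col(\theta^+,{<}\kappa)$ in $\Col(\theta^+,{<}j(\kappa))$ extends to a complete embedding of $\Col(\theta^+,{<}\kappa)*\dot\KK$ with $\theta^+$-closed quotient. Forcing with this quotient over $V'[H][K]$ gives a generic filter $H'$ and a lifting $j\colon V'[H]\to M[H']$. The set $j[K]$ belongs to $M[H']$, is directed, and has size less than $j(\kappa)$ there. So it has a lower bound in $j(\KK)$. Forcing below this bound lifts $j$ to $V'[H][K]$.

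Both steps are $\theta^+$-closed over the models where we force with them, since $M$ is closed under $\theta$-sequences in $V'$ and no $\theta$-sequences of ordinals are added. Their size is bounded independently of $G_1$. Hence, for a large enough $\rho$ with $\rho^\theta=\rho$, the collapse $\Col(\theta^+,\rho)$ adds a generic filter for their composition. This collapse is the same in $V_0$ and in $V_0[G_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $W=V_0[G^*]$ be as in Section 2. In $W$ the cardinal $\delta$ is inaccessible and $\GCH$ holds below it, so $(V_\delta)^W$ is a model of $\ZFC+\GCH$. It satisfies clause (2) by Lemma \ref{lem: CP fails}.

For clause (1), let $S\in(V_\delta)^W$ be a narrow $\Lambda$-system of width $\theta$. Systems of finite width always have cofinal branches \cite[Section 3]{LH3}, so assume that $\theta$ is infinite. Let $\kappa=\theta^{++}$, and let $\BB$ and $\TT$ be as in Section 2. We may assume that the underlying set of $\Lambda$ is an ordinal $\chi$. Let $\RR=\Col(\theta^+,\rho)^{V_0}$, where $\rho$ is given by Lemma \ref{lem: embedding}. By Lemma \ref{lem: preservation}, it suffices to show that $\TT\times\RR$ adds a full set of branches for $S$.

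Let $G_1\times F$ be $\TT\times\RR$-generic over $W$. Then $G^*_{<\kappa}\times G_1\times F$ is generic over $V_0$ for $\BB\times\CC_{\geq\kappa}\times\RR$. Let $j\colon V_0[G_1]\to N$ be as in Lemma \ref{lem: embedding}. As $\BB$ has hereditary size less than $\kappa$, this embedding lifts to
\[
j\colon W[G_1]=V_0[G_1][G^*_{<\kappa}]\to N[G^*_{<\kappa}].
\]
By Lemma \ref{lem: distributive}(1), $\Lambda$ is still $\kappa$-directed in $W[G_1]$. So $j(\Lambda)$ is $j(\kappa)$-directed in $N[G^*_{<\kappa}]$, and $j[\Lambda]$ has a strict upper bound $w\in j(\Lambda)$. Since $j(\theta)=\theta$, we can list the level $j(S)_w$ as $\langle z_i\mid i<\theta\rangle$, possibly with repetitions. Put
\[
b_i=\{x\in S\mid j(x)<_{j(S)}z_i\}.
\]
Each $b_i$ is downward closed. If $x,y\in b_i$, then $j(x)$ and $j(y)$ have a common upper bound, and by elementarity so do $x$ and $y$. Thus $b_i$ is a branch. Finally, let $u\in\Lambda$. Some element of $j(S)_{j(u)}$ lies below some $z_i$, and $j(S)_{j(u)}=j[S_u]$ because $|S_u|<\kappa$. So $S_u$ meets some $b_i$, and $\langle b_i\mid i<\theta\rangle$ is a full set of branches.
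\end{proof}

For $\omega_2$ alone, a much weaker assumption is enough.

\begin{theorem}\label{thm: wc}
The conjunction of $\NSP(\omega_2)$ and the failure of $\CP(\omega_2,\omega)$ is equiconsistent with the existence of a weakly compact cardinal.
\end{theorem}
\begin{proof}
Lambie-Hanson and L\"ucke \cite{LL} showed that $\square(\omega_2)$ yields an $\omega_2$-Aronszajn tree with an $\omega$-ascent path. Such a path is a narrow $\omega_2$-system with no cofinal branch. So $\NSP(\omega_2)$ refutes $\square(\omega_2)$, and then $\omega_2$ is weakly compact in $L$ by \cite{To1}.

Conversely, let $\kappa$ be weakly compact and assume $V=L$. Let $H$ be generic for $\Col(\omega_1,{<}\kappa)$, and form $W$ over $V[H]$ as in Section 2, with $\delta=\omega_3$ and $\theta=\omega$. Here $\BB$ is trivial and $\CC$ has size $\kappa$. By Lemma \ref{lem: CP fails}, $\CP(\omega_2,\omega)$ fails in $W$.

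Let $S\in W$ be a narrow $\omega_2$-system, coded as a subset of $\kappa$. In $V$, take a transitive model $M$ of enough set theory which has size $\kappa$, is closed under sequences of length less than $\kappa$, and contains $V_\kappa$ and a name for $S$. By weak compactness there is an elementary $j\colon M\to M'$ with critical point $\kappa$, where $M'$ is another such model and $M,j\in M'$; see \cite{Cu}. If $G_1$ is $\TT$-generic over $W$, then the proof of Lemma \ref{lem: embedding} lifts $j$ to $M[H][G_1]$ after forcing with $\Col(\omega_1,\kappa)$. As in the proof of Theorem \ref{thm: main}, level $\kappa$ of $j(S)$ gives a full set of branches. So $S$ has a cofinal branch in $W$, by Lemma \ref{lem: preservation}.
\end{proof}

For uncountable $\theta$ the situation is the opposite, because two interleaved continuous chains of length $\theta$ agree on a club. The following proof is a variation on the argument in \cite[Section 2]{LH3}.

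\begin{proposition}\label{prop: uncountable}
Let $\theta$ and $\lambda$ be uncountable regular cardinals with $\theta^+<\lambda$, and let $\DD$ be a $\theta$-covering matrix for $\lambda$. Then $\CP(\DD)$ holds in each of the following cases:
\begin{enumerate}
\item $\DD$ is downward coherent and $\NSP(\lambda)$ holds;
\item $2^{\theta^+}<\lambda$ and $\NSP(\Lambda)$ holds for every $\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), let $\Lambda$ be the set of ordinals below $\lambda$ of cofinality $\theta^+$, which has order type $\lambda$. In case (2), let $\Lambda$ be the set of all $X\subseteq\lambda$ of size $\theta^+$ whose order type has cofinality $\theta^+$. In both cases $\Lambda$ is $\theta^{++}$-directed under inclusion, and its union is $\lambda$.

For each $X\in\Lambda$ there is $\gamma_X$ satisfying \eqref{eq: local}. In case (1), take $\gamma_X=X$. In case (2), the sequence $\langle X\cap D(i,\beta)\mid i<\theta\rangle$ is the same for unboundedly many $\beta<\lambda$, and we take one of these $\beta$.

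Let $X_i=X\cap\bigcup_{k<i}D(k,\gamma_X)$. Then $X_i$ is cofinal in $X$ for all large $i<\theta$. Suppose that $X\subseteq Y$ are in $\Lambda$. By \eqref{eq: local} there is $h\colon\theta\to\theta$ such that for all $k<\theta$,
\[
X\cap D(k,\gamma_Y)\subseteq D(h(k),\gamma_X)\quad\text{and}\quad Y\cap D(k,\gamma_X)\subseteq D(h(k),\gamma_Y).
\]
Then $Y_i\cap X=X_i$ whenever $i$ is closed under $h$. There are unboundedly many such $i$, as $\theta$ is uncountable and regular.

Let $S_X$ consist of the pairs $(X,i)$ for which $X_i$ is cofinal in $X$. Put $(X,i)<_S(Y,k)$ if $i=k$, $X\subsetneq Y$ and $Y_i\cap X=X_i$. By the previous paragraph this is a narrow $\Lambda$-system, so it has a cofinal branch $b$. All members of $b$ have the same second coordinate $i$. The set $A=\bigcup\{X_i\mid(X,i)\in b\}$ is unbounded in $\lambda$. Since any two members of $b$ have a common upper bound, we get $A\cap X=X_i\subseteq D(i,\gamma_X)$ whenever $(X,i)\in b$. Every subset of $A$ of size $\theta$ is contained in such an $X$, so $A$ witnesses $\CP(\DD)$.
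\end{proof}

Our results leave the converse implication open.
\begin{question}
Suppose that $\CP(\lambda,\omega)$ holds for every regular $\lambda\geq\omega_2$. Must every narrow system of countable width have a cofinal branch?
\end{question}

\begin{thebibliography}{99}
\bibitem{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Ku} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic 43 (1978), 65--76.

\bibitem{LH1} C. Lambie-Hanson, \emph{Squares and narrow systems}, J. Symbolic Logic 82 (2017); arXiv:1510.04067.

\bibitem{LH2} C. Lambie-Hanson, \emph{Aronszajn trees, square principles, and stationary reflection}, Math. Log. Q. 63 (2017); arXiv:1605.05489.

\bibitem{LH3} C. Lambie-Hanson, \emph{Narrow systems revisited}, arXiv:2304.02132.

\bibitem{LL} C. Lambie-Hanson and P. L\"ucke, \emph{Squares, ascent paths, and chain conditions}, J. Symbolic Logic 83 (2018); arXiv:1709.04537.

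\bibitem{LR} C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends III: Subadditive colorings}, arXiv:2106.10730.

\bibitem{Ma} M. Magidor, \emph{Reflecting stationary sets}, J. Symbolic Logic 47 (1982), 755--771.

\bibitem{MS} M. Magidor and S. Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic 35 (1996), 385--404.

\bibitem{Ne} I. Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symbolic Logic 79 (2014), 429--459.

\bibitem{Si} D. Sinapova, \emph{The tree property at $\aleph_{\omega+1}$}, J. Symbolic Logic 77 (2012), 279--290.

\bibitem{To1} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{To2} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\bibitem{Vi1} M. Viale, \emph{The proper forcing axiom and the singular cardinal hypothesis}, J. Symbolic Logic 71 (2006), 473--479.

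\bibitem{Vi2} M. Viale, \emph{A family of covering properties for forcing axioms and strongly compact cardinals}, arXiv:math/0703091.
\end{thebibliography}

\end{document}
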